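# High-energy behavior and meson loops in the relativistic quark pair creation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent numerical comparison indicated that Lorentz boosts and Wigner rotations suppress the quark-pair-creation (QPC) amplitude at high energy and could bring meson loops under better control. We determine the high-energy behavior of that model analytically and find that the suppression does not persist. For wave functions with Gaussian tails, the relativistic amplitude falls as $\exp(-\kappa q^{2/3})$ in the relative momentum $q$, whereas the non-relativistic one falls as a Gaussian. We obtain $\kappa$ for arbitrary spins and quark masses and extend the result to more general tails. For light quarks we derive a scaling law, which shows that a single relativistic loop grows logarithmically as the quark mass decreases. Finally, an exact closure sum rule shows that, with linear confinement, the sum over loops containing a meson of mass up to $\Lambda$ grows as $\Lambda^8$. The corresponding non-relativistic sum grows at most as $\Lambda^7$.

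## I. Introduction

Most quark-model calculations of strong decays rely on the quark-pair-creation (QPC), or ${}^3P_0$, model [1,2]. A pair with vacuum quantum numbers is created, and the four constituents regroup into two mesons. A decay width probes the resulting amplitude at one value of the final-state momentum.

Unquenched quark models need the same amplitude at all momenta and for all intermediate mesons. Geiger and Isgur studied such sums with closure arguments and a form factor at the creation vertex [3]. Barnes and Swanson found that the loop shifts are large but similar within a multiplet [4]. Suppression factors are often inserted to reduce them [5], and Kanwal *et al.* list the divergent sum over channels as an unresolved problem [6].

Relativity might be expected to supply this suppression. Fuda constructed a QPC model with boosted meson states [7], and Zhou and Xiao extended it to general mesons [8]. Gao, Zhou, Wu and Zhou [9] recently compared it with the conventional model, using Godfrey-Isgur (GI) wave functions [10]. They found widths of similar quality, and in three channels they found a much smaller relativistic amplitude at high energy. They attributed this to boosts and Wigner rotations and suggested, with a caution about model dependence, that the self-energy integrals may converge better.

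Work on other amplitudes gives reason to examine this extrapolation. An end-point saddle with cube-root scaling occurs in light-front calculations of heavy-to-light form factors [11]. Krutov and Troitsky showed that relativity turns the Gaussian decrease of pion form factors into an exponential one, and into a power law for massless quarks [12]. Simonov studied strong decays with Lorentz-contracted wave functions, which is a different boost prescription [13]. To our knowledge, neither the asymptotics nor the channel sum of the model of Refs. [7–9] has been determined.

In this work we derive both. The relativistic amplitude turns out to be the harder one asymptotically, and its loops are more sensitive to the ultraviolet region. All results are analytic.

Section II writes the two models in a common matrix form. Section III states three results and relates them to the findings of Ref. [9]. Section IV is a summary, and the proofs are given in the appendices.

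## II. The QPC model

### A. The non-relativistic version

Let meson $A$ be at rest. Its quark 1 and antiquark 2 have masses $m_1,m_2$ and momenta $\pm\mathbf p$. The final mesons $B=(14)$ and $C=(32)$ have momenta $\pm\mathbf q$. The created antiquark 4 and quark 3 have mass $m$ and momenta $\pm\mathbf l$, with $\mathbf l=\mathbf q-\mathbf p$. All quark masses are positive.

We write a meson wave function as a $2\times2$ spin matrix $\Phi(\mathbf k)$, normalized by $\int d^3k\,|\Phi|^2=1$ with $|\Phi|^2={\rm Tr}\,\Phi^\dagger\Phi$. A spin singlet is proportional to the unit matrix, and a triplet to Pauli matrices. The amplitude is

$$
\mathcal M_{NR}=g_{NR}\int d^3p\;{\rm Tr}\big[\Phi_B^\dagger(\mathbf p-x_1\mathbf q)\,\Phi_A(\mathbf p)\,\Phi_C^\dagger(\mathbf p-x_2\mathbf q)\,\boldsymbol\sigma\!\cdot\!\mathbf l\big], \tag{1}
$$

where $x_i=m_i/(m_i+m)$. In every channel tabulated in Ref. [9], the diagram with $B$ and $C$ interchanged is either absent or equal to this one by charge conjugation. We therefore keep one diagram and absorb the constant factors into the coupling.

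In either model, the loop $BC$ shifts the mass of $A$ by $-\Sigma_{BC}$, where

$$
\Sigma_{BC}(E_0)=\int d^3q\,\frac{|\mathcal M|^2}{\mathcal E},\qquad
\mathcal E=\sqrt{q^2+M_B^2}+\sqrt{q^2+M_C^2}-E_0 . \tag{2}
$$

An average over the polarizations of $A$ is understood. The measure is the one fixed by the width formula of Ref. [9]. The dispersion integral in $s$ of Ref. [8] is proportional to $\Sigma_{BC}(\sqrt s)+\Sigma_{BC}(-\sqrt s)$, so our conclusions also apply to it.

### B. The relativistic version

Define

$$
\varepsilon_i=\sqrt{m_i^2+p^2},\quad \omega=\sqrt{m^2+l^2},\quad E_i=\varepsilon_i+\omega,\quad W_i=\sqrt{E_i^2-q^2}.
$$

The quark momenta in the rest frames of the pairs $(14)$ and $(32)$, and their Jacobians, are

$$
\mathbf k_i=\mathbf p-\frac{e_i+\varepsilon_i}{E_i+W_i}\,\mathbf q,\qquad
\mathcal J_i=\det\frac{\partial\mathbf k_i}{\partial\mathbf p}=\frac{e_i(W_i-e_i)E_i}{\varepsilon_i\,\omega\,W_i}, \tag{3}
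$$

with $e_i=\sqrt{m_i^2+k_i^2}$. Consider a constituent of mass $m_c$ and rest-frame four-momentum $(e,\mathbf k)$, in a pair of four-momentum $(E,\mathbf Q)$ and mass $W$. Its Wigner rotation is

$$
D=\frac{N}{\sqrt{N^\dagger N}},\qquad N=(E+W)(e+m_c)+(\boldsymbol\sigma\!\cdot\!\mathbf Q)(\boldsymbol\sigma\!\cdot\!\mathbf k). \tag{4}
$$

Using $d^3k_1=\mathcal J_1d^3p$, the amplitude in Eq. (14) of Ref. [9] becomes

$$
\mathcal M_{RL}=g\int d^3p\,\sqrt{\mathcal J_1\mathcal J_2}\;{\rm Tr}\Big[\big(D_1\Phi_B(\mathbf k_1)D_4^\dagger\big)^\dagger\,\Phi_A(\mathbf p)\,\big(D_3\Phi_C(\mathbf k_2)D_2^\dagger\big)^\dagger\,\frac{\boldsymbol\sigma\!\cdot\!\mathbf l}{\omega}\Big]. \tag{5}
$$

Up to a phase and the flavor factor, $g=\gamma_{RL}/3$ and $g_{NR}=\gamma_{NR}/\sqrt{8\pi}$. At $q=0$ the two integrands differ only by the factor $1/\omega$.

Take $\mathbf q$ along $\hat{\mathbf z}$ and write $\mathbf p=(\mathbf p_\perp,z)$. Since $E_i\ge q$ and $\omega\ge l_z$,

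$$
W_i^2=(E_i+q)(E_i-q)\ \ge\ 2q(\varepsilon_i-z)\ \ge\ \frac{q\,(m_i^2+p_\perp^2)}{\varepsilon_i}. \tag{6}
$$

This inequality is nearly saturated for $m_i\ll z\ll q$. All three wave functions in Eq. (5) can then be evaluated at momenta of order $q^{1/3}$. In Eq. (1), at least one of them is always evaluated at a momentum of order $q$.

## III. Analyses and discussions

### A. A single channel at large momentum

Write $\Phi_X=R_X(k)\,\mathcal Y_X(\hat{\mathbf k})$ for $X=A,B,C$, where $\mathcal Y_X$ is the spin-angle matrix of a state ${}^{2S+1}L_J$. We assume that $R_X$ is real and continuous, and that

$$
-\ln|R_X(k)|=[c_X+o(1)]\,h(k),\qquad k\to\infty . \tag{7}
$$

Here $c_X>0$, and $h$ is positive and increasing, with $h(\lambda k)/h(k)\to\lambda^\nu$ for all $\lambda>0$ and some $\nu>0$. Every finite expansion in oscillator states or Gaussians satisfies Eq. (7) with $h=k^2$. Exponential tails correspond to $h=k$.

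**Result 1.** *Let $\tau={\rm Tr}[\mathcal Y_B^\dagger(\hat{\mathbf z})\mathcal Y_A(\hat{\mathbf z})\mathcal Y_C^\dagger(\hat{\mathbf z})\sigma_z]$. If $\tau\ne0$, then as $q\to\infty$*

$$
\ln|\mathcal M_{RL}|=-[\kappa+o(1)]\,h(q^{1/3}),\qquad
\kappa=3\Big(\frac{c_Ad^2}{4}\Big)^{1/3},\qquad
d=\frac{c_Bm_1^\nu+c_Cm_2^\nu}{2^\nu}. \tag{8}
$$

*If $\tau=0$, Eq. (8) holds as an upper bound. In all cases $\ln|\mathcal M_{NR}|\le-c\,h(q)$ at large $q$, for some $c>0$.*

The proof is in Appendix A. Every decay tabulated in Ref. [9] has a helicity amplitude with $\tau\ne0$, as the following choices show.

| Decay | $(\mathcal Y_A,\mathcal Y_B,\mathcal Y_C)$ on the axis, up to nonzero factors |
|---|---|
| Natural-parity triplet $\to$ two pseudoscalars | $(\sigma_z,1,1)$ |
| Triplet with $J\ge1$ $\to$ vector + pseudoscalar | $(\sigma_+,\sigma_+,1)$ |
| Singlet $\to$ vector or tensor + pseudoscalar | $(1,\sigma_z,1)$ |
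| $f_4\to\omega\omega$ | $(\sigma_z,\sigma_z,\sigma_z)$ |

Since $h(q)/h(q^{1/3})\to\infty$, all of these channels satisfy

$$
\frac{\sum_{SL}|\mathcal M^{SL}_{NR}|^2}{\sum_{SL}|\mathcal M^{SL}_{RL}|^2}\longrightarrow0 \qquad (q\to\infty), \tag{9}
$$

whatever the two nonzero couplings are. Each single loop still converges.

For Gaussian tails $\exp(-k^2/2\beta_X^2)$, the exponent is

$$
\ln|\mathcal M_{RL}|\simeq-\frac38\Big[\Big(\frac{m_1^2}{\beta_B^2}+\frac{m_2^2}{\beta_C^2}\Big)\frac q{\beta_A}\Big]^{2/3}. \tag{10}
$$

It depends neither on the spins nor on the mass of the created quark.

The prefactor can also be found. For $\rho\to\pi\pi$ with equal quark masses, pure Gaussians and $\beta_B=\beta_C=\beta$, Appendix B gives

$$
\mathcal M_{RL}=\frac{2g\,[1+o(1)]}{\sqrt3\,(\pi\beta_A^2)^{3/4}}\;\frac{z_*}{q}\,
\exp\Big(-\frac{3z_*^2}{2\beta_A^2}+\frac{3m^2}{4\beta^2}+\frac{m^2}{4\beta_A^2}\Big),\qquad
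z_*^3=\frac{m^2\beta_A^2\,q}{4\beta^2}. \tag{11}
$$

The non-relativistic amplitude is proportional to $q\exp[-q^2/(8\beta_A^2+4\beta^2)]$.

### B. The light-quark limit

The exponent in Eq. (10) vanishes with the quark masses, so light quarks need a separate treatment. Let $m_1=m_2=m$, and drop the index $i$. Consider a natural-parity triplet of spin $J$ and helicity zero decaying into two ${}^1S_0$ mesons:

$$
\Phi_A=\boldsymbol\sigma\!\cdot\!\mathbf F(\mathbf p)/\sqrt2,\qquad \Phi_{B,C}=\psi_{B,C}(k)/\sqrt2 .
$$

On the positive axis, $\mathbf F(z\hat{\mathbf z})=f(z)\hat{\mathbf z}$. For the $\rho$ meson, $f$ is the S-wave function $\psi_A$.

Equation (5) then reduces exactly to

$$
\mathcal M_{RL}=\frac{g}{\sqrt2}\,\frac{4\pi}{q}\int_0^\infty dk\,k\,e\,\psi_B\psi_C\int_{\varepsilon_-}^{\varepsilon_+}d\varepsilon\;\mathbf F(\mathbf p)\cdot\mathbf v, \tag{12}
$$

where $W=2e$, $E=\sqrt{q^2+4e^2}$, $\varepsilon_\pm=E/2\pm qk/2e$, and

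$$
\omega\,\mathbf v=\frac{2mE}{W^2}\,\mathbf l-\frac{\omega-m}{\varepsilon+m}\Big(1+\frac{2mE}{W^2}\Big)\mathbf p,\qquad |\mathbf v|\le1 . \tag{13}
$$

The vector $\mathbf v$ contains the vertex and all four Wigner rotations. These rotations were worked out for $\rho\to\pi\pi$ in Ref. [7], and we rederive them only to obtain a form suited to the limit below.

We hold the wave functions and meson masses fixed. The wave functions need only be real and continuous, with $|\mathbf F|=O(p^{-2})$ and $\psi_B\psi_C=O(k^{-4})$. Power-law tails are thus allowed here.

**Result 2.** *The product $q\mathcal M_{RL}$ is bounded, uniformly in $q$ and in small $m$. If $q\to\infty$ and $m^2q\to t\in[0,\infty)$, then $q\mathcal M_{RL}\to g\,G(t)/\sqrt2$, where*

$$
G(t)=\int d^3k\,\psi_B\psi_C\int_{t/4k^2}^\infty d\varepsilon\,f(\varepsilon)\Big(\frac{t}{2k^2\varepsilon}-1\Big). \tag{14}
$$

*For $E_0$ below threshold and $m\to0$,*

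$$
\Sigma^{RL}_{BC}=\frac{2\pi g^2}{2J+1}\,\big[G(0)^2+o(1)\big]\ln\frac1m,\qquad
G(0)=-\langle\psi_B|\psi_C\rangle\int_0^\infty f(\varepsilon)\,d\varepsilon . \tag{15}
$$

The proof is in Appendix B. Above threshold, Eq. (15) holds for the part of the integral beyond any fixed momentum larger than the on-shell one.

For two pions $\langle\psi_B|\psi_C\rangle=1$, so the coefficient of the logarithm is independent of the pion wave function. For a Gaussian $\rho$ wave function it equals $\sqrt\pi g^2/3\beta_A$.

The non-relativistic loop does not depend on $m$ at all, because $x_1=x_2=1/2$. Refitting $g$ to the width cannot remove the logarithm either: $\mathcal M_{RL}/g$ is bounded at the physical momentum, so a fixed width keeps $g$ away from zero.

### C. The sum over channels

Now let $m_1=m_2$, with $m$ arbitrary. We take a created flavor different from those in $A$, so that there is exactly one diagram. Other closed channels only add positive terms to Eq. (2).

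We assume that $\Phi_A$ has definite spin and parity, and that $\Phi_A$ and $\nabla\Phi_A$ are continuous and decrease faster than any power. The mesons $B$ and $C$ run over orthonormal eigenbases of positive mass operators obeying

$$
K^{-1}(k^2+r^2)\le\hat M^2\le K(k^2+r^2),\qquad \mathbf r=i\nabla_{\mathbf k}. \tag{16}
$$

Here and below, momenta are in units of a fixed hadronic scale, and $K$ denotes a constant that may change from line to line.

Equation (16) expresses linear confinement with relativistic kinetic energy. In three dimensions $kr+rk\ge0$ [14], so $\hat M_0=2k+br$ satisfies

$$
4k^2+b^2r^2\le\hat M_0^2\le2(4k^2+b^2r^2).
$$

Consequently Eq. (16) holds for any positive $\hat M=\hat M_0+V$, provided $V$ is symmetric and $\|V\phi\|\le a\|\hat M_0\phi\|+K\|\phi\|$ with $a<1$. This allows quark masses and any bounded spin-dependent interaction.

Let $n_A(p)$ be $|\Phi_A|^2$ averaged over polarizations. With the same average on the left, the relativistic amplitude obeys the exact sum rule

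$$
\sum_C|\mathcal M_{RL}(\mathbf q)|^2=\frac{g^2}{2}\int d^3k\,|\Phi_B(\mathbf k)|^2\,n_A(p)\,\frac{l^2}{\omega^2}, \tag{17}
$$

where $\mathbf p=\mathbf p(\mathbf k,\mathbf q)$ is given by Eq. (3). The Wigner rotations have dropped out. They only redistribute strength among the channels.

Define $\Sigma_B=\sum_C\Sigma_{BC}$, the contribution of all loops containing a given state $B$ with $M_B>E_0$.

**Result 3.** *At fixed $E_0$ and for $M_B\to\infty$,*

$$
\Sigma_B^{RL}=\frac{g^2}{m_1^2}\Big\langle\frac1\varepsilon\Big\rangle_A\langle k^2\rangle_B+o(M_B^2),\qquad \Sigma_B^{NR}=O(M_B). \tag{18}
$$

*For large $\Lambda$,*

$$
K^{-1}\Lambda^8\le\sum_{E_0<M_B\le\Lambda}\Sigma_B^{RL}\le K\Lambda^8,\qquad
\sum_{E_0<M_B\le\Lambda}\Sigma_B^{NR}\le K\Lambda^7 . \tag{19}
$$

Equations (17)–(19) are proved in Appendix C. The extra power has a kinematic origin. A meson with internal momentum $k$ couples up to $q\sim k^2/m_1$ in the relativistic model, but only up to $q\sim k$ in the non-relativistic one. The larger phase space outweighs the factor $1/\omega$ at the vertex.

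### D. Relation to the numerical comparison

These results do not contradict a smaller relativistic amplitude over a finite energy range, as reported in Ref. [9]. They separate the effects involved:

1. The factor $1/\omega$ bounds the vertex, which otherwise grows with momentum. Together with the Jacobian, it gives the bound $|\mathcal M_{RL}|\le K/q$ of Result 2.

2. Wigner rotations cause cancellations within a channel, because the last factor in Eq. (14) runs from $+1$ to $-1$. Consider $\rho\to\pi\pi$ with $g>0$ and positive wave functions obeying Eq. (7). Then $G(0)<0$, whereas Appendix A shows that the amplitude is positive as $q\to\infty$ at fixed $m$. For sufficiently light quarks, the amplitude therefore has a real zero at nonzero $q$.

3. The boost hardens the amplitude and determines its asymptotics. The exponent in Eq. (8), the logarithm in Eq. (15) and the power in Eq. (19) are all unchanged if the Wigner rotations are omitted.

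## IV. Summary

We have obtained the high-energy behavior of the relativistic QPC amplitude analytically. For wave functions obeying Eq. (7), it eventually exceeds the non-relativistic amplitude by an unbounded factor in every channel tabulated in Ref. [9]. A single loop acquires a logarithmic sensitivity to the light-quark mass. The sum over channels diverges as $\Lambda^8$, at least one power faster than in the conventional model. Boosts and Wigner rotations therefore cannot replace a regulator in unquenched calculations.

The results have definite limits. Result 1 covers finite oscillator expansions of GI wave functions, but it excludes power-law tails, and we have not derived the tails of the exact GI eigenfunctions. Results 2 and 3 assume the stated equalities of quark masses. Locating the crossing of the two amplitudes for GI wave functions requires a numerical calculation, which we have not performed. A truncated sum of low-lying loops may still be smaller in the relativistic model.

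## Appendix A: The large-momentum law

Set $T=q^{1/3}$, $H=h(T)$ and

$$
S(\mathbf p)=c_Ah(p)+c_Bh(k_1)+c_Ch(k_2).
$$

The assumption on $h$ implies $h(k)\ge k^{\nu/2}$ at large $k$, so powers are negligible in the exponent. For any $0<\eta<1$, Eq. (7) gives

$$
|R_X(k)|\le K_\eta(1+k)^{-5}e^{-(1-\eta)c_Xh(k)} . \tag{A1}
$$

Also $\mathcal J_i\le W_i(\varepsilon_i^{-1}+\omega^{-1})/4\le K(1+k_i)$. The contribution of any region to Eq. (5) is therefore at most $K_\eta\exp[-(1-\eta)\inf S]$, with the infimum taken over that region.

*Localization.* Take a sequence $q\to\infty$, with points $\mathbf p$ at which $S/H$ is bounded. Then $p$, $k_i$ and $W_i$ are $O(T)$. Equation (6) implies

$$
\varepsilon_i\ge T/K,\qquad p_\perp=O(1),\qquad \varepsilon_i-z=O(1/T).
$$

Along a subsequence, $p_\perp\to\rho$, while $z/T$, $p/T$ and $\varepsilon_i/T$ tend to a common limit $u>0$. Using $2k_i\ge W_i-m_i-m$ and Eq. (6) once more,

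$$
\liminf\frac SH\ge I(u,\rho)\equiv c_Au^\nu+c_B\Big(\frac{m_1^2+\rho^2}{4u}\Big)^{\nu/2}+c_C\Big(\frac{m_2^2+\rho^2}{4u}\Big)^{\nu/2}. \tag{A2}
$$

The function $I$ has a unique minimum, at $\rho=0$ and $u=\zeta$ with $\zeta^{3\nu/2}=d/2c_A$. Its value there is $\kappa$. This proves the upper bound in Eq. (8).

For $0<\delta<\zeta$, define

$$
\Omega_\delta=\{p_\perp\le\delta,\ |z/T-\zeta|\le\delta\}.
$$

A sequence outside $\Omega_\delta$ cannot approach the minimum. The complement of $\Omega_\delta$ thus contributes at most $K\exp[-(\kappa+\kappa_\delta)H]$, for some $\kappa_\delta>0$.

*Absence of cancellation.* Uniformly in $\Omega_\delta$, we have $E_i+q\simeq2q$, $\varepsilon_i-z\simeq(m_i^2+p_\perp^2)/2z$ and $\omega-l_z=O(1/q)$. Hence

$$
4k_i^2\simeq W_i^2\simeq\frac{q(m_i^2+p_\perp^2)}{z},\qquad \mathcal J_i\simeq\frac{W_i}{4z}.
$$

It follows that $S/H-I(z/T,p_\perp)\to0$ uniformly, and that $\mathcal J_i$ stays between two positive constants.

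Moreover, $\mathbf k_{i\perp}=\mathbf p_\perp$ and

$$
W_ik_{iz}=z(\omega-l_z)-l_z(\varepsilon_i-z)<0 .
$$

Thus $\hat{\mathbf k}_i\to-\hat{\mathbf z}$, while $\hat{\mathbf p}$ and $\mathbf l/\omega$ tend to $\hat{\mathbf z}$. In Eq. (4), the scalar part of $N$ is at least $(E+W)m_c$, and its vector part has length $qp_\perp$. Therefore $\|D-1\|\le p_\perp/m_c$.

The spin-angle trace in Eq. (5) consequently equals $(-1)^{L_B+L_C}\tau+O(\delta)+o(1)$ throughout $\Omega_\delta$. The radial functions have fixed signs there, by Eq. (7) and continuity. If $\tau\neq0$ and $\delta$ is small, the integrand cannot cancel within $\Omega_\delta$.

Keeping only a smaller region $\Omega_{\delta'}$ then bounds this contribution below by $\exp[-(\kappa+\eta)H]$ at large $q$, for any $\eta>0$. It dominates the complement of $\Omega_\delta$, which proves Eq. (8).

*Non-relativistic amplitude.* In Eq. (1), either $p$ or $|\mathbf p-x_1\mathbf q|$ is at least $x_1q/2$. With $l\le p+q$, Eq. (A1) gives $|\mathcal M_{NR}|\le K(1+q)e^{-c'h(q)}$ for some $c'>0$. This completes the proof of Result 1.

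## Appendix B: Equal quark masses

*Reduction.* Let $L(\mathbf p)=(\varepsilon+m+\boldsymbol\sigma\!\cdot\!\mathbf p)/\sqrt{2m(\varepsilon+m)}$ be the spinor boost of a quark, and let $L_q$ be that of the pair. These matrices are Hermitian, and

$$
D_1=L(\mathbf p)^{-1}L_qL(\mathbf k),\qquad D_4=L(\mathbf l)^{-1}L_qL(\mathbf k)^{-1},
$$

$$
L_q^2=\frac{E+\boldsymbol\sigma\!\cdot\!\mathbf q}{W}=\frac mW\big[L(\mathbf p)^2+L(\mathbf l)^2\big].
$$

With $a=(\varepsilon+m)(\omega+m)$, this gives

$$
U\equiv D_1D_4^\dagger=L(\mathbf p)^{-1}L_q^2L(\mathbf l)^{-1}=\frac{a-(\boldsymbol\sigma\!\cdot\!\mathbf p)(\boldsymbol\sigma\!\cdot\!\mathbf l)}{W\sqrt a}.
$$

Equation (4) shows that $D_2=D_1$ and $D_3=D_4$. The trace in Eq. (5) is then $\psi_B\psi_C\,\mathbf F\cdot\mathbf v/\sqrt2$, where $\omega\,\boldsymbol\sigma\!\cdot\!\mathbf v=U\,\boldsymbol\sigma\!\cdot\!\mathbf l\,U^\dagger$. Multiplying out,

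$$
aW^2\omega\,\mathbf v=(a^2-p^2l^2)\,\mathbf l-2l^2(a-\mathbf p\!\cdot\!\mathbf l)\,\mathbf p .
$$

The identities $a^2-p^2l^2=2mEa$ and $a-\mathbf p\cdot\mathbf l=mE+W^2/2$ yield Eq. (13).

Since $\varepsilon=E/2+qk_z/W$, integration over the azimuth gives $\mathcal J\,d^3p=d^3k=(4\pi/q)\,k\,e\,dk\,d\varepsilon$. This proves Eq. (12).

*Scaling limit.* For $m\le1$, the integrand of Eq. (12) is bounded by $K(1+k)^{-2}(1+\varepsilon)^{-2}$. This is integrable, so $q\mathcal M_{RL}$ is uniformly bounded. We also have

$$
\varepsilon_+\varepsilon_-=e^2+\frac{m^2q^2}{4e^2},\qquad z=\frac{E\varepsilon-W^2/2}{q}. \tag{B1}
$$

Fix $k$ and $\varepsilon$, and let $q\to\infty$ with $m^2q\to t$. Then $m\to0$, $\varepsilon_+\to\infty$ and $\varepsilon_-\to t/4k^2$. Also $z=\varepsilon+O(1/q)$ and $\mathbf p\to\varepsilon\hat{\mathbf z}$. Equation (13) gives

$$
v_z=\frac{2mE}{W^2}\Big[\frac m{\varepsilon+m}+O(1/q)\Big]-1+o(1)\longrightarrow\frac t{2k^2\varepsilon}-1 .
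$$

The transverse part of $\mathbf F$ tends to zero and $|\mathbf v|\le1$. Dominated convergence proves Eq. (14).

*The logarithm.* After angular integration,

$$
\Sigma^{RL}_{BC}=\frac{4\pi}{2J+1}\int_0^\infty dq\,\frac{(q\mathcal M_{RL})^2}{\mathcal E}.
$$

First consider $m^2q\ge1$. Equation (B1) and $\varepsilon_+\le q+2e$ imply that either $e>q/2$ or $\varepsilon e^2\ge m^2q/8$. In both cases $\max(e,\varepsilon)\ge(m^2q)^{1/3}/2$. The bound on the integrand then gives $|q\mathcal M_{RL}|\le K(m^2q)^{-1/3}$, so this region contributes $O(1)$.

For fixed $Q$ and $\eta$, the regions $q<Q$ and $\eta<m^2q<1$ also contribute $O(1)$, by the uniform bound.

In the remaining region, $Q<q<\eta/m^2$, we use Eq. (14) with $t=0$. It shows that $q\mathcal M_{RL}$ is uniformly as close to $gG(0)/\sqrt2$ as desired when $Q$ is large and $\eta$ is small. Since $\mathcal E/2q\to1$, and $\int dq/q=2\ln(1/m)+O(1)$ over this region, Eq. (15) follows.

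*Gaussian prefactor.* Keep $m$ fixed and take $\psi_X=(\pi\beta_X^2)^{-3/4}e^{-k^2/2\beta_X^2}$. By Appendix A, only $\Omega_\delta$ matters, with $\delta$ arbitrarily small. We may thus replace $v_z$ by 1 at leading order.

In that region $y=e^2$ is of order $q^{2/3}$. The $\varepsilon$ integral of the Gaussian gives $(\beta_A^2/\varepsilon_-)\exp[-(\varepsilon_-^2-m^2)/2\beta_A^2]$ times $1+o(1)$, where

$$
\varepsilon_-^2=\frac{q^2m^4}{16y^2}+\frac{q^2m^6}{32y^3}+\frac{m^2}2+o(1).
$$

The large part of the remaining exponent is $y/\beta^2+q^2m^4/(32\beta_A^2y^2)$. Its minimum lies at $y=\beta^2z_*^2/\beta_A^2$, where $\varepsilon_-\simeq z_*$. The minimum value is $3z_*^2/2\beta_A^2$, and the second derivative is $3/(\beta^2y)$. Laplace's method, with $k\,e\,dk=\sqrt y\,dy/2$, gives Eq. (11).

## Appendix C: The channel sum

*Closure.* For $m_1=m_2$, the two rest-frame momenta coincide, as do the Jacobians. Again $D_2=D_1$ and $D_3=D_4$. Changing variables to $\mathbf k$ gives $\mathcal M_{RL}=\langle\Phi_C,\phi_{\mathbf q}\rangle$, with

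$$
\phi_{\mathbf q}(\mathbf k)=g\,D_4^\dagger\frac{\boldsymbol\sigma\!\cdot\!\mathbf l}{\omega}D_4\;\Phi_B^\dagger(\mathbf k)\;D_1^\dagger\Phi_A(\mathbf p)D_1 . \tag{C1}
$$

By completeness, $\sum_C|\mathcal M_{RL}|^2=\|\phi_{\mathbf q}\|^2$.

Rotational invariance restricts the polarization average of $\Phi_A\Phi_A^\dagger$ to a combination of $1$ and $\boldsymbol\sigma\cdot\hat{\mathbf p}$. Parity removes the second term, so the average is $n_A/2$ times the unit matrix. Unitarity of the $D$'s then gives Eq. (17).

*The momentum integral.* At fixed $\mathbf k$, Eq. (3) can be solved for $\mathbf q$. Define

$$
\mathbf s=\frac{\mathbf p-\mathbf k}{e+\varepsilon}=\frac{\mathbf q}{E+W},\qquad \xi=m_1^2+e\varepsilon+\mathbf k\!\cdot\!\mathbf p .
$$

Then

$$
\mathbf q=\frac{2W\mathbf s}{1-s^2},\qquad 1-s^2=\frac{2\xi}{(e+\varepsilon)^2},\qquad \det\frac{\partial\mathbf s}{\partial\mathbf p}=\frac{\xi}{\varepsilon(e+\varepsilon)^4}.
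$$

Using $d^3q=(2W)^3(1+s^2)(1-s^2)^{-4}d^3s$, we obtain

$$
\frac{d^3q}{2q}=\frac{W^2(1+s^2)(e+\varepsilon)^2}{4s\,\varepsilon\,\xi^2}\,d^3p,\qquad q=\frac{Ws(e+\varepsilon)^2}{\xi}. \tag{C2}
$$

We have $m_1^2e/2\varepsilon\le\xi\le3e\varepsilon$, $e\le W\le Ke$ and $1/s\le1+2\varepsilon/|\mathbf p-\mathbf k|$. Hence

$$
\frac{d^3q}q\le Ke^2\varepsilon^4\Big(1+\frac1{|\mathbf p-\mathbf k|}\Big)d^3p,\qquad
\frac{d^3q}{q^2}\le K\varepsilon^6\Big(1+\frac1{|\mathbf p-\mathbf k|}\Big)^2d^3p . \tag{C3}
$$

Both singularities are integrable.

Let $k\to\infty$ at fixed $\mathbf p$. The weight in Eq. (C2) approaches $2k^2/[\varepsilon(\varepsilon+\mathbf p\cdot\hat{\mathbf k})^2]$, and $l/\omega\to1$. The angular average of $(\varepsilon+\mathbf p\cdot\hat{\mathbf k})^{-2}$ is $1/m_1^2$.

Equation (C3) justifies dominated convergence outside the ball $|\mathbf p-\mathbf k|<1$. The ball itself is negligible because $n_A$ decreases rapidly. Thus

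$$
\int\frac{d^3q}{2q}\,n_A\frac{l^2}{\omega^2}=\frac{2k^2}{m_1^2}\Big\langle\frac1\varepsilon\Big\rangle_A+o(k^2),
$$

and the left side is bounded for bounded $k$. Equation (16) gives $\langle k^2+r^2\rangle_B\le KM_B^2$. Combining these statements with Eq. (17),

$$
\int\frac{d^3q}{2q}\,\|\phi_{\mathbf q}\|^2=\frac{g^2}{m_1^2}\Big\langle\frac1\varepsilon\Big\rangle_A\langle k^2\rangle_B+o(M_B^2). \tag{C4}
$$

*The energy denominator.* For $M_B>E_0$ we have $\mathcal E\ge q$ and

$$
2q-|E_0|\le\mathcal E\le2q+M_B+M_C+|E_0| .
$$

It follows that

$$
\Big|\frac1{\mathcal E}-\frac1{2q}\Big|\le\frac{M_B+M_C+|E_0|}{2q^2}.
$$

Since $\sum_CM_C|\mathcal M_{RL}|^2=\langle\phi_{\mathbf q},\hat M\phi_{\mathbf q}\rangle$, the difference between $\Sigma_B^{RL}$ and Eq. (C4) is at most

$$
\int\frac{d^3q}{2q^2}\Big[(M_B+|E_0|)\|\phi_{\mathbf q}\|^2+\|\phi_{\mathbf q}\|\,\|\hat M\phi_{\mathbf q}\|\Big]. \tag{C5}
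$$

To bound this we need derivatives with respect to $\mathbf k$ at fixed $\mathbf q$. There are three factors to control.

- For the rotations, $|\nabla W|\le2$ and $|\nabla E|\le2$ give $\|\nabla N\|\le K(E+W)$ in Eq. (4). Since $\sqrt{N^\dagger N}\ge(E+W)m_c$, we get $\|\nabla D\|\le K$.
- For the momentum, $\mathbf p_\perp=\mathbf k_\perp$ and $z=\mu\sinh(\chi+\chi')$. Here $\mu^2=m_1^2+k_\perp^2$, $k_z=\mu\sinh\chi$ and $q=W\sinh\chi'$. The gradients of $\mu$, $\chi$ and $\chi'$ are bounded, so $\|\nabla\mathbf p\|\le K\varepsilon$.
- The vertex $\mathbf l/\omega$ has a bounded derivative with respect to $\mathbf l=\mathbf q-\mathbf p$.

For every $n$, Eq. (C1) therefore gives

$$
|\phi_{\mathbf q}|\le K_n\varepsilon^{-n}|\Phi_B|,\qquad |\nabla\phi_{\mathbf q}|\le K_n\varepsilon^{-n}\big(|\Phi_B|+|\nabla\Phi_B|\big).
$$

Equations (16) and (C3) now imply

$$
\int\frac{d^3q}{q^2}\|\phi_{\mathbf q}\|^2\le K,\qquad
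\int\frac{d^3q}{q^2}\|\hat M\phi_{\mathbf q}\|^2\le K\langle1+k^2+r^2\rangle_B\le KM_B^2 .
$$

By the Cauchy-Schwarz inequality, Eq. (C5) is $O(M_B)$. This proves the relativistic part of Eq. (18).

*The non-relativistic sum.* Applying closure to Eq. (1) and using $\mathcal E\ge q$,

$$
\Sigma_B^{NR}\le\frac{g_{NR}^2}2\int d^3k\,|\Phi_B|^2\int d^3q\;n_A(p)\,\frac{l^2}q,\qquad \mathbf p=\mathbf k+x_1\mathbf q .
$$

Since $l^2\le2q^2+2p^2$, the inner integral is at most $K(1+k)$. Hence $\Sigma_B^{NR}\le KM_B$.

*Counting states.* The $j$th eigenvalue of the oscillator $k^2+r^2$ is of order $j^{1/3}$. By Eq. (16) and the min-max principle, the number $\mathcal N$ of states with $E_0<M_B\le\Lambda$ lies between $\Lambda^6/K$ and $K\Lambda^6$. This gives both upper bounds in Eq. (19).

For any $\mathcal N$ orthonormal states and any $\lambda>0$, the oscillator spectrum also gives

$$
\sum_B\langle\lambda k^2+r^2/\lambda\rangle_B\ge\mathcal N^{4/3}/K .
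$$

Optimizing over $\lambda$,

$$
\Big(\sum_B\langle k^2\rangle_B\Big)\Big(\sum_B\langle r^2\rangle_B\Big)\ge\mathcal N^{8/3}/K .
$$

The second factor is at most $K\mathcal N\Lambda^2$, so $\sum_B\langle k^2\rangle_B\ge\Lambda^8/K$. The errors in Eq. (18) sum to $o(\Lambda^8)$. This proves the lower bound in Eq. (19).
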